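\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calS}{\mathcal{S}}
\newcommand{\bdy}{\partial}
\newcommand{\ssm}{\smallsetminus}

\title{A short proof of rigidity for highly twisted plats}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K10}
\keywords{plats, twist regions, vertical spheres, Montesinos links}

\begin{document}

\begin{abstract}
Lazarovich, Moriah, Pinsky and Purcell proved that, up to rotations, a link
has at most one $4$-highly twisted plat diagram of width at least four and odd
height at least three. We give a shorter proof. The essential spheres with the
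fewest punctures are found by applying Euler's formula to one planar graph.
The twist coefficients are then read from slopes of rational tangles and from
the classification of Montesinos links.
\end{abstract}

\maketitle

\section{Introduction}

A link in $S^3$ has infinitely many diagrams, and only for special families
is there a simple rule for comparing them. Schubert~\cite{Sch} found such a
rule for plats on four strands, and Menasco and Thistlethwaite~\cite{MT} for
alternating diagrams. For wider plats, Johnson and Moriah~\cite{JM} showed
that enough twisting and enough rows force the minimal bridge sphere to be
unique. Moriah and Purcell~\cite{MP} used this to study uniqueness of the
diagram for very tall plats. Lazarovich, Moriah, Pinsky and
Purcell~\cite{LMPP} then proved the following theorem, which needs only three
rows.

\begin{theorem}[{\cite[Theorem 1.1]{LMPP}}]\label{thm:main}
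Suppose that $K$ and $K'$ are $4$-highly twisted plats, each of width at least
$4$ and odd height at least $3$. If the links they represent are ambient
isotopic, then the two diagrams agree, possibly after a half-turn about the
vertical axis, the horizontal axis, or both.
\end{theorem}

This paper gives a simpler proof of Theorem~\ref{thm:main}. The outline is
that of~\cite{LMPP}. An Euler characteristic count, taken row by row, shows
that the \emph{vertical spheres} of Finkelstein and Moriah~\cite{FM1,FM2}
depend only on the link. One then cuts along these spheres and recovers the
coefficients from the pieces. Four changes remove most of the work.

\begin{enumerate}
\item We use essential spheres with the fewest punctures. Minimality controls
their meridional compressions, so the hyperbolicity theorem of~\cite{LMP} is
not needed.

\item We ignore the unbounded region of the diagram. A sphere then carries a
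graph whose faces are closed walks through the rows. The six normalising
conditions of \cite[Section~4]{LMPP} become two, and the arcs with free
endpoints, which cause most of the cases in \cite[Section~5]{LMPP}, do not
arise.

\item We erase the twist region between two consecutive vertical spheres. What
remains is a product, so an equivalence of links induces the same mapping
class on both spheres.

\item We close each end of the plat to a Montesinos link containing two marker
tangles. The $2$-bridge closure in \cite[Section~7]{LMPP} gives the
coefficients only up to reversal, which is excluded there by a relative
uniqueness theorem for bridge spheres and the classification of unknotting
tunnels. The markers exclude it at once.
\end{enumerate}

No result of~\cite{LMPP} is assumed. We quote Wu's theorem that vertical
spheres are incompressible (Theorem~\ref{thm:Wu}) and the classification of
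Montesinos links (Theorem~\ref{thm:Mont}). Otherwise we use only cut-and-paste
arguments and textbook facts about rational tangles~\cite{BZ,Con} and
homeomorphisms of surfaces~\cite{FaM}. Our normal position descends from
Menasco's~\cite{Men}, as adapted to twist regions in~\cite{LMP}. Other borrowed
arguments are credited where they appear.

\subsection{Organisation}
Section~\ref{sec:plats} fixes notation, and Section~\ref{sec:vertical}
introduces vertical and minimal spheres. Minimal spheres are put in normal
position in Section~\ref{sec:normal} and shown to be vertical in
Section~\ref{sec:count}. Section~\ref{sec:slabs} recovers the coefficients in
the middle of the plat, and Section~\ref{sec:ends} those at its ends.
Section~\ref{sec:proof} completes the proof.

\section{Highly twisted plat projections}\label{sec:plats}

Throughout, $m\ge4$ and $n\ge3$ is odd. A \emph{cell} is a pair $(i,k)$, with
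\emph{row} $1\le i\le n$ and \emph{column} $1\le k\le 2m-1$.

\begin{definition}
Assign an integer \emph{coefficient} $a(i,k)$ to each cell with $i+k$ odd. Form
the braid $b_1\cdots b_n$ on $2m$ strands, where $b_i$ is the product of the
$\sigma_k^{-a(i,k)}$ in row $i$, and draw it downwards in a plane $P$. For each
$j$, join strands $2j-1$ and $2j$ at the top and at the bottom. The result is a
\emph{plat of width $m$ and height $n$}. It is \emph{$4$-highly twisted} if all
$|a(i,k)|\ge4$.
\end{definition}

From now on $K$ denotes such a plat, and also its link. Isotopies of surfaces
are ambient and preserve $K$ as a set. The half-turns about the vertical and
horizontal axes in $P$ reverse the order of the columns and of the rows,
respectively, and keep the values of the coefficients.

Enclose each twist region in a ball, called a \emph{box}. The arcs of $K$
outside the boxes lie in $P$ and are called \emph{segments}. The boxes and
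segments cut $P$ into one unbounded piece, the \emph{outside}, and bounded
discs, the \emph{regions}. There is one region for each cell with $i+k$ even.
For $m=4$ and $n=3$, the boxes $\square$ and regions $\cdot$ form the pattern
\[
\begin{matrix}
\cdot&\square&\cdot&\square&\cdot&\square&\cdot\\
\square&\cdot&\square&\cdot&\square&\cdot&\square\\
\cdot&\square&\cdot&\square&\cdot&\square&\cdot
\end{matrix}
\]
A segment either separates two diagonally adjacent regions, or separates the
outside from a region in an odd row.

A box with coefficient $a$ meets $P$ in a rectangle. Untwisting the box gives it
coordinates $(u,v,t)$, with $u^2+v^2\le1$ and $0\le t\le1$, in which $K$ is the
pair of lines $u=\pm\frac12$, $v=0$. The top and bottom of the rectangle are the
diameters $v=0$ of the end discs. Its left and right \emph{sides} are the helices
$(u,v)=\pm(\cos\pi at,\sin\pi at)$.

\begin{definition}
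A \emph{sheet} in a box is a disc $u=c$ with $|c|<\frac12$. A \emph{rung} is an
arc $[-\frac12,\frac12]\times\{0\}\times\{t\}$.
\end{definition}

Any surface can be isotoped to meet the boxes in sheets. Choose a rung in each
box, make the surface transverse to it, and expand a thin neighbourhood of the
rung to fill the box. This gives one sheet for each intersection with the rung.

\begin{remark}\label{rem:order}
The boundary of a sheet meets $P$ in the following cyclic order: one point on
the top, $|a|$ points alternating between the two sides, one point on the
bottom, and $|a|$ more points alternating between the two sides. Each side is
met $|a|$ times. The two neighbours of the top point lie on opposite sides, as
do those of the bottom point.
\end{remark}

\section{Vertical spheres}\label{sec:vertical}

\begin{definition}\label{def:vertical}
Take a path in $P$ from the top of the plat to the bottom that avoids the boxes,
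meets $K$ in $n+1$ points, and passes through one region $(i,k_i)$ in each row.
Close it up by an arc in the outside, and cap the resulting curve with a disc on
each side of $P$. This sphere is \emph{vertical} if $2\le k_i\le 2m-2$ for all
$i$.
\end{definition}

The \emph{punctures} of a sphere $S$ transverse to $K$ are the points of
$S\cap K$. Call $S$ \emph{incompressible} if every simple closed curve on $S$
that bounds a disc missing $K$, with interior missing $S$, also bounds an
unpunctured disc in $S$. Call $S$ \emph{trivial} if it bounds a ball that misses
$K$ or meets it in one unknotted arc. It is \emph{essential} if it is
incompressible and not trivial.

\begin{theorem}[Wu {\cite[Theorem 1]{Wu}}]\label{thm:Wu}
In a plat of width at least $3$ whose coefficients all have absolute value at
least $3$, every vertical sphere is incompressible.
\end{theorem}

Let $p$ be the least number of punctures of an essential sphere. By
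Theorem~\ref{thm:Wu},
\begin{equation}\label{eq:upper}
p\le n+1.
\end{equation}
An essential sphere with $p$ punctures is \emph{minimal}, and a \emph{system} is
a finite disjoint union of minimal spheres. We do not assume that $K$ is prime
or non-split, so for the moment $p$ could be $0$ or $2$. The next two lemmas are
standard.

\begin{lemma}\label{lem:trivial}
A ball that meets $K$ in a trivial tangle contains no essential sphere.
\end{lemma}

\begin{proof}
Let $S$ be an incompressible sphere in the ball. If $S$ has no punctures it is
trivial, since every strand reaches the boundary of the ball. Otherwise choose
bridge discs meeting $S$ minimally. By incompressibility they meet $S$ only in
arcs. An outermost arc cuts off a disc $\Delta$, bounded by that arc and an arc
of $K$. On that side of $S$, the frontier of a neighbourhood of $\Delta$ is a
disc missing $K$ whose boundary encircles two punctures. So the rest of $S$ is an
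unpunctured disc, parallel to this frontier, and $S$ is trivial.
\end{proof}

\begin{lemma}\label{lem:surgery}
Let $S$ be a sphere of a system $\calS$. Let $E$ be a disc that meets $K$
transversely in at most one point, with $E\cap\calS=\bdy E\subset S$. Then one
of the two spheres obtained by surgering $S$ along $E$ is minimal. If $p>2$, the
other is trivial, and replacing $S$ by the minimal one changes $\calS$ by an
isotopy.
\end{lemma}

\begin{proof}
Suppose one of the two spheres is trivial. By Lemma~\ref{lem:trivial}, its ball
contains neither the rest of $S$ nor another sphere of $\calS$. Pushing across
the ball isotopes $S$ to the other sphere.

Suppose neither is trivial. If $E$ misses $K$, one of them has no punctures
because $S$ is incompressible. That sphere is minimal and $p=0$. If $E$ meets
$K$, then $S$ is recovered from the two spheres by a thin tube along $K$. A
compressing disc for their union would miss the tube and compress $S$. So both
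are essential. They have $p+2$ punctures in total, and each has at least
$\max(p,2)$. Hence $p=2$ and both are minimal.
\end{proof}

We call the replacement of $S$ by a minimal sphere from Lemma~\ref{lem:surgery}
a \emph{swap along $E$}.

\section{Isotoping minimal spheres}\label{sec:normal}

Let $X$ be the union of $K$, the boxes and the regions. The outside is not
included, so the complement $H$ of a thin open regular neighbourhood of $X$ is a
ball. Suppose that a system meets the boxes in sheets and is transverse to the
regions. Its arcs of intersection with the regions are called \emph{edges}.

\begin{definition}\label{def:normal}
Such a system is \emph{normal} if
\begin{enumerate}
\item[(N1)] it meets the regions only in arcs, and meets $H$ only in discs;
\item[(N2)] no edge has both ends on the left side of a box, or both ends on the
right side.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:normal}
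Every system can be made normal by isotopies and swaps.
\end{proposition}

\begin{proof}
Use these moves to minimise first the number of sheets and then the number of
circles of intersection with the regions. Call the result $\calS$.

A swap along an innermost disc would remove a circle from a region, so there are
no circles. No sphere of $\calS$ lies in $H$. If $\calS\cap H$ is not a union of
discs, it therefore has a compressing disc in the ball $H$. A swap along that
disc discards an unpunctured part of $\calS$ which meets $X$, and so discards a
sheet. This proves (N1).

If (N2) fails, an outermost offending edge and an arc $\beta$ of the side bound a
disc $\Delta$ in a region, with the interiors of $\Delta$ and $\beta$ missing
$\calS$. Suppose $\beta$ joins different sheets. In the product between them,
$\beta$ is parallel to a subarc of a rung. Pushing $\calS$ across $\Delta$ and
this parallelism removes two intersections with the rung, and hence two sheets.

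So both ends of $\beta$ lie on one sheet $D$, and $u$ has exactly one extremum
along $\beta$. The line segments parallel to the $u$-axis from $\beta$ to $D$
sweep out a disc $\Delta'$ that meets $K$ once. It meets $\calS$ in one arc,
which separates the top of $D$ from the bottom. A swap along $\Delta\cup\Delta'$
discards one of these two halves of $D$. Thus it removes an intersection with the
top or the bottom rung of this box, and adds none with the rungs of other boxes.
Again the number of sheets can be reduced, a contradiction.
\end{proof}

\section{Minimal spheres and twist regions}\label{sec:count}

\begin{theorem}\label{thm:vertical}
We have $p=n+1$, and every system is isotopic to a disjoint union of vertical
spheres.
\end{theorem}

Fix a sphere $S$ of a normal system. Its edges form a graph $\Gamma\subset S$
whose vertices are the punctures and the sheets. By (N1), $\Gamma$ is connected
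and its faces are discs. Each edge belongs to the row of its region, and each
sheet to the row of its box.

A puncture on a segment that borders the outside has valence one. We call it a
\emph{leaf}, and assign it to the row of its edge, which is odd. Every other
puncture has two edges, in consecutive rows. Sheets in columns $1$ and $2m-1$
are \emph{outer}, and occur only in even rows. All other sheets are
\emph{inner}. The edges at a sheet are described by Remark~\ref{rem:order},
except that points facing the outside carry no edge.

\begin{lemma}\label{lem:top}
Row $1$ contains an inner sheet, or a leaf on a segment joining two boxes of that
row. The same holds for row $n$. Every row contains an edge.
\end{lemma}

\begin{proof}
Consider the boxes of row $1$ together with the segments joining them to one
another. The complement of a neighbourhood of this set is the rest of the braid
with its bottom arcs, a trivial tangle. So $S$ meets the set, by
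Lemma~\ref{lem:trivial}. Row $n$ is symmetric. The last claim follows because
$\Gamma$ is connected.
\end{proof}

A \emph{corner} is a passage of the boundary of a face through a vertex, from one
edge to the next. It is \emph{level} if the two edges are in the same row.
Otherwise their rows differ by one, and it is a \emph{step}. A leaf has one level
corner, and other punctures have none. Define the \emph{excess} $e(D)$ of a sheet
$D$ to be its number of level corners minus $2$. If the box of $D$ has
coefficient $a$, then Remark~\ref{rem:order} and $|a|\ge4$ give the following.
\begin{enumerate}
\item[(a)] An inner sheet has at least $2(|a|-1)$ level corners, each between an
edge on its left and an edge on its right. So $e(D)\ge 2|a|-4\ge|a|\ge4$.
\item[(b)] At an outer sheet, the top and bottom edges divide the other $|a|$
edges into two blocks, each of size at least two. So $e(D)=|a|-4\ge0$, and
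exactly $e(D)$ edges lie between two level corners of $D$.
\end{enumerate}

A face is \emph{flat} if all its edges are in one row. It \emph{crosses} row $i$
if it has edges in rows $i-1$ and $i+1$. Let $c_i$ be the number of faces
crossing row $i$. Let $o_i$, $\ell_i$ and $e_i$ be the number of flat faces, the
number of leaves and the total excess in row $i$. Put
\[
w_i=2c_i+\ell_i+e_i-2o_i .
\]

\begin{lemma}\label{lem:euler}
$2p-4\ge w_1+\dots+w_n$.
\end{lemma}

\begin{proof}
Let $s$ be the number of sheets, so that $\Gamma$ has $p+s$ vertices. There are
twice as many corners as edges. If the face $f$ has $v(f)$ steps, Euler's formula
reads
\[
2(p+s)-4=\#\{\text{level corners}\}+\sum_f\bigl(v(f)-2\bigr).
\]
There are $2s+\sum_i(\ell_i+e_i)$ level corners. A flat face has $v(f)-2=-2$. Any
other face travels from its highest row to its lowest and back, so $v(f)-2$ is at
least twice the number of rows it crosses.
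\end{proof}

\begin{lemma}\label{lem:row}
If row $i$ contains an inner sheet, then $w_i\ge4$. Otherwise $w_i\ge2$ when
$1<i<n$, and $w_i\ge1$ when $i\in\{1,n\}$.
\end{lemma}

\begin{proof}
Walk around a flat face in row $i$. Its vertices are leaves and sheets of that
row, and no edge joins two leaves because $\Gamma$ is not a single edge. By (N2)
and (a), the walk keeps its horizontal direction until a leaf or an outer sheet
turns it back. This happens at least twice. So for $i$ odd the face contains two
leaves and an inner sheet, and for $i$ even it visits every box in the row.

\smallskip
\textbf{Case 1.} \emph{Row $i$ contains an inner sheet.} Then $e_i\ge4$, and we
are done if $\ell_i\ge2o_i$. So assume that $i$ is even and $o_i>0$. Let
$\varepsilon_j$ be the total excess in the $j$-th box of the row. Each flat face
has a level corner in the first box, whose two edges run to the second box. By
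(a) there are at most $\varepsilon_2$ edges between these boxes. By (b) at most
$\varepsilon_1$ of them are used by two such corners. Hence
$2o_i\le\varepsilon_1+\varepsilon_2$. The third box contains a sheet, which is
inner because $m\ge4$. Thus $w_i\ge\varepsilon_3\ge4$.

\smallskip
\textbf{Case 2.} \emph{Row $i$ contains no inner sheet.} Then $o_i=0$ and
$w_i\ge2c_i+\ell_i$. For $i\in\{1,n\}$, Lemma~\ref{lem:top} gives $\ell_i\ge1$.
For $1<i<n$ we find a face crossing row $i$. Consider an end of an edge in row
$i$ that is not at a leaf or at a sheet of row $i$. The two corners beside it
both step to row $i-1$, or both step to row $i+1$. Say that the end leads
\emph{up} or \emph{down} accordingly.

If row $i$ has no sheet, a shortest path in $\Gamma$ from row $i-1$ to row $i+1$
uses exactly one edge of row $i$. One end of this edge leads up and the other
down, so a face beside it crosses row $i$.

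Otherwise row $i$ has an outer sheet $D$. By (N2), the far end of each edge at
$D$ in row $i$ leads up or down. Label the edge accordingly, and label the top
edge of $D$ up and its bottom edge down. Some corner of $D$ lies between edges
with different labels, and its face crosses row $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertical}]
Make the system normal by Proposition~\ref{prop:normal}, and let $S$ be any of
its spheres. Lemmas~\ref{lem:euler} and~\ref{lem:row} give $2p-4\ge2n-2$, with
strict inequality if $S$ has an inner sheet. By~\eqref{eq:upper}, $p=n+1$ and
there is no inner sheet. Since $p>2$, all the swaps were isotopies.

By (N2), every edge in an even row now has a puncture at one end at least. So the
edges of each even row end at two or more punctures, and at four or more if the
row contains a sheet. These punctures are not leaves, and different even rows
give different punctures. There are $(n-1)/2$ even rows, and at least two leaves
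by Lemma~\ref{lem:top}. As $p=n+1$, there are no sheets at all.

Thus $\Gamma$ is a path with $n$ edges, one in a region $(i,k_i)$ of each row,
and $S\cap H$ is one disc. Disjoint discs in a ball are determined up to isotopy
by their boundaries. So the system is isotopic to the union of the spheres built
on these disjoint paths as in Definition~\ref{def:vertical}.

It remains to exclude $k_i\in\{1,2m-1\}$. In that case $i$ is odd, and
$3\le i\le n-2$ by Lemma~\ref{lem:top}. The horizontal disc in row $i$, on the
side of $S$ with no box in that row, meets $K$ once. Its boundary divides the
punctures into sets of sizes $i\ge3$ and $n+1-i\ge3$. Neither sphere obtained by
surgery is trivial, contrary to Lemma~\ref{lem:surgery}.
\end{proof}

\section{Collections of vertical spheres}\label{sec:slabs}

Let $\Sigma$ be an oriented sphere with marked points $x_0,\dots,x_n$, joined in
order by a simple path $\alpha_1\cup\dots\cup\alpha_n$. Orient each vertical
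sphere as the boundary of the ball on its left. Identify it with $\Sigma$ so that
$\alpha_i$ is the part of its defining path in row $i$. This identification is
unique up to isotopy.

Two disjoint vertical spheres cobound a copy of $\Sigma\times I$. If it contains
no box, it meets $K$ in the \emph{straight strands} $\{x_l\}\times I$. If it
contains exactly one box, say in row $i$ with coefficient $a$, we call it a
\emph{slab}. In that case write $\Sigma=U\cup V$, where $U$ is a disc
neighbourhood of $\alpha_i$ and $V$ is the complementary disc. Then $V\times I$
contains $n-1$ straight strands, and the ball $B=U\times I$ contains the two
\emph{twisted strands}. The annulus $A=\bdy U\times I$ separates these two parts.

On the four-punctured sphere $\bdy B$, give the core of $A$ slope $\infty$, and
let the rational tangle $\{x_{i-1},x_i\}\times I$ have slope $0$. With the
appropriate sign convention, the twisted strands form the rational tangle of
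slope $1/a$. Recall that the slope of a rational tangle is that of the only
essential curve on its boundary that bounds a disc missing the strands.

\begin{lemma}\label{lem:slab}
A slab is not homeomorphic, as a pair, to a product. Let
$\varphi\colon W'\to W$ be an orientation-preserving homeomorphism of slabs, as
pairs, that takes left boundary to left boundary. Let their boxes have rows
$i',i$ and coefficients $a',a$. Then $a'=a$. The two boundary restrictions of
$\varphi$ are isotopic as homeomorphisms of the marked sphere $\Sigma$, and they
take $\alpha_{i'}$ to $\alpha_i$ up to isotopy.
\end{lemma}

The torus link in Step~1 and the intersection count in Step~2 are taken from the
treatment of slabs in \cite[Section~6]{LMPP}.

\begin{proof}
\textbf{Step 1.} \emph{Straight strands go to straight strands.} Choose two
strands that together have two ends on each boundary sphere. Delete the others,
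and fill each boundary sphere with a ball containing an unknotted arc. The
twisted pair gives a torus link with $|a|$ crossings on two strands, which is
nontrivial. Every other pair gives the unknot. So $\varphi$ preserves the twisted
pair, and a slab is not a product.

\smallskip
\textbf{Step 2.} \emph{After an isotopy, $\varphi(B')=B$.} Let $\gamma$ be an arc
in $V'$ through all its marked points, ending at two of them. Put
$Q=\varphi(\gamma\times I)$. This is a union of rectangles joining the straight
strands of $W$. Isotope $\varphi$ to minimise the number of components of
$Q\cap A$.

The manifold $W\ssm K$ is irreducible. Its two boundary spheres are
incompressible by Theorem~\ref{thm:Wu}, and hence so is $A$. Innermost disc and
outermost arc arguments therefore show that $Q\cap A$ consists of arcs from
$\Sigma\times\{0\}$ to $\Sigma\times\{1\}$. If there are any, a component $R$ of
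$Q\cap B$ is a disc missing $K$ whose boundary crosses the core of $A$ twice. A
curve of slope $1/a$ crosses that core at least $2|a|$ times. So $\bdy R$ bounds
an unpunctured disc in $\bdy B$, and $R$ is parallel to a rectangle in $A$.
Pushing $R$ out of $B$ contradicts minimality. Hence $Q\subset V\times I$.

Shrink $\varphi(V'\times I)$ to a thin neighbourhood of $Q$. It is a tube in
$V\times I$ that contains all the straight strands, and is a regular
neighbourhood of any one of them. The space between it and $A$ is thus a collar
missing $K$. Expanding across the collar gives $\varphi(V'\times I)=V\times I$,
and so $\varphi(B')=B$ and $\varphi(A')=A$. In particular, both boundary
restrictions take $U'$ to $U$, and hence $\alpha_{i'}$ to $\alpha_i$ up to
isotopy.

\smallskip
\textbf{Step 3.} \emph{Erasing the twists.} The map $\bdy B'\to\bdy B$ acts on
slopes by an element of $\mathrm{PSL}_2(\mathbb Z)$ fixing $\infty$, that is, by
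adding an integer. This integer is $1/a-1/a'$, which has absolute value at most
$\frac12$. So $a=a'$, and slope $0$ is preserved. We may therefore replace the
tangles in $B'$ and $B$ by straight strands, and extend $\varphi|_{\bdy B'}$ over
the new tangles. This gives a homeomorphism of the product
$(\Sigma,\{x_0,\dots,x_n\})\times I$ with the same boundary restrictions as
$\varphi$. These restrictions are homotopic on the punctured sphere, and hence
isotopic \cite[Section~1.4]{FaM}.
\end{proof}

The \emph{middle} boxes are those in columns $3,\dots,2m-3$, that is, all but the
first and last of each row. They lie between the leftmost and the rightmost
vertical sphere. The two balls beyond these spheres are the \emph{left} and
\emph{right tangles} of the plat.

\begin{proposition}\label{prop:middle}
Let $K$ and $K'$ be as in Theorem~\ref{thm:main}. They have the same height and
width. After half-turns of $K$, corresponding middle boxes have equal
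coefficients. Moreover, the left tangles are then related by an
orientation-preserving homeomorphism that is the identity on $\Sigma$, and so are
the right tangles.
\end{proposition}

\begin{proof}
Let $\varphi\colon(S^3,K')\to(S^3,K)$ be an orientation-preserving homeomorphism.
The heights agree by Theorem~\ref{thm:vertical}. Let $r'$ and $r$ be the numbers
of middle boxes. Move the leftmost vertical sphere of $K'$ across the middle
boxes one at a time, column by column. This gives disjoint vertical spheres
$S'_0,\dots,S'_{r'}$ with a slab between each consecutive pair.

By Theorem~\ref{thm:vertical} these spheres are minimal, and we may assume that
every $S_j=\varphi(S'_j)$ is vertical. Each separates its predecessors from its
successors. So, after a half-turn about the vertical axis if necessary, they run
from left to right. A slab is not a product, so there is a middle box between
each consecutive pair. Thus $r'\le r$, and $r'=r$ by symmetry. It follows that
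the widths agree, that consecutive $S_j$ cobound slabs, and that $S_0$ and $S_r$
are leftmost and rightmost.

By Lemma~\ref{lem:slab}, all the restrictions $S'_j\to S_j$ represent one mapping
class $h$ of $\Sigma$. Every row has a middle box because $m\ge4$, so $h$
permutes the isotopy classes of $\alpha_1,\dots,\alpha_n$. Hence it preserves or
reverses the order of $x_0,\dots,x_n$. After a half-turn about the horizontal
axis if necessary, it preserves the order. Then $h$ fixes each oriented arc
$\alpha_i$ up to isotopy. The complement of these arcs is a disc, so $h$ is the
identity by the Alexander method \cite[Section~2.3]{FaM}. This proves the claim
about the two tangles. Lemma~\ref{lem:slab} now shows that the $j$-th slabs of
$K'$ and $K$ have the same row and coefficient for every $j$. Reading each row
from left to right gives the claim about the middle boxes.
\end{proof}

\section{Montesinos knots and links}\label{sec:ends}

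For $q_1,\dots,q_4\in\mathbb Q\ssm\mathbb Z$, let $M(q_1,\dots,q_4)$ be the
Montesinos link formed by joining the rational tangles of these slopes in a ring.
We need the following case of the classification of Montesinos links, due to
Bonahon.

\begin{theorem}[see {\cite[Chapter 12]{BZ}}]\label{thm:Mont}
The ambient isotopy class of $M(q_1,\dots,q_4)$ determines the sum
$q_1+\dots+q_4$. It also determines the sequence $(q_1,\dots,q_4)$ modulo $1$, up
to cyclic permutation and reversal.
\end{theorem}

\begin{proposition}\label{prop:ends}
Suppose that the left tangles of two $4$-highly twisted plats of height $n$ are
related by an orientation-preserving homeomorphism that is the identity on
$\Sigma$. Then the two plats have the same first coefficient in every row.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_n$ be these coefficients for one of the plats, and put
\[
\rho_n=a_n,\qquad \rho_i=a_i-\frac1{\rho_{i+1}}\quad(2\le i<n).
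\]
By downward induction $|\rho_i|>3$. So $a_i$ is the integer nearest to $\rho_i$,
and $\rho_2$ determines $a_2,\dots,a_n$, as in \cite[Section~7]{LMPP}. Since
$n\ge3$, $\rho_2$ is not an integer. Define $a_i'$ and $\rho'_i$ in the same way
for the other plat.

Outside the left tangle, join $x_{i-1}$ to $x_i$ by an arc parallel to $\alpha_i$
for each even $i\ge4$. This leaves four ends $x_0,x_1,x_2,x_n$. A horizontal disc
between rows $1$ and $2$ cuts the first two strands of the braid, and splits the
result as a sum of two tangles. The upper one contains $x_0$, $x_1$ and a single
box, and has slope $1/a_1$. The lower one contains $x_2$ and $x_n$. It is the
$3$-braid $\sigma_1^{-a_2}\sigma_2^{-a_3}\cdots\sigma_2^{-a_n}$ with its first
two strands joined at the bottom. This is the rational tangle of slope $-\rho_2$.

Choose an integer $N$ greater than $|a_1|$, $|a'_1|$ and the denominators of
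$\rho_2$ and $\rho_2'$. Complete the ring with two marker tangles, of slopes
$1/N$ and $1/(N+1)$. Make the same additions for both plats. The given
homeomorphism extends over them by the identity, so
\[
M\Bigl(\frac1{a_1},-\rho_2,\frac1N,\frac1{N+1}\Bigr)
\quad\text{and}\quad
M\Bigl(\frac1{a'_1},-\rho'_2,\frac1N,\frac1{N+1}\Bigr)
\]
are ambient isotopic. Comparing denominators, the dihedral permutation in
Theorem~\ref{thm:Mont} fixes both markers. They are adjacent, so it is the
identity. Hence $1/a_1\equiv1/a'_1\pmod 1$, which forces $a_1=a_1'$. Equality of
the sums then gives $\rho_2=\rho_2'$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply to $K$ the half-turns given by Proposition~\ref{prop:middle}. Then $K$ and
$K'$ have the same height, width and middle coefficients, and their left tangles
satisfy the hypothesis of Proposition~\ref{prop:ends}. So the first coefficients
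in each row agree. Turning both plats about the vertical axis exchanges left and
right tangles, and the same proposition shows that the last coefficients agree.
All the coefficients are therefore equal, and $K=K'$.
\end{proof}

\end{document}
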